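# Algebraic Complete Integrability and the Painlevé Property of Toda Lattices with Arbitrary Exponential Interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all Hamiltonians $\frac12(p,p)+\sum c_\alpha e^{(\alpha,q)}$ that are algebraically completely integrable, and all those whose solutions are meromorphic. The number of terms, the complex exponents and the non-zero couplings are arbitrary. First, we show by value distribution theory that meromorphic solutions force the interacting exponents to form finite or affine Dynkin diagrams, possibly with half roots. Second, we prove the converse and single out the systems that linearize on abelian varieties. Finally, we identify these varieties for the $a_{2\ell}^{(2)}$ Toda lattice and its non-reduced deformation.

## 1 Introduction

Since Kowalevski's work on the top, two questions are asked of a complex Hamiltonian system: are its solutions meromorphic in time, and are they abelian functions? We answer both for the Hamiltonians
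$$H=\tfrac12(p,p)+\sum_{\alpha\in\Delta}X_\alpha,\qquad X_\alpha=c_\alpha e^{(\alpha,q)}.\tag{1.1}$$
Here $p$ and $q$ lie in a complex vector space with a nondegenerate symmetric bilinear form, $\Delta$ is any finite set of non-zero vectors, and the $c_\alpha$ are fixed non-zero numbers.

The basic examples are Bogoyavlensky's periodic Toda lattices [5]. Adler and van Moerbeke linearized them [1] and described their divisors at infinity by Dynkin diagrams [3]. Lietap Ndi, Dehainsala and Dongho [16], following the method of [4], proved that the $a_4^{(2)}$ lattice is algebraically completely integrable (a.c.i.) and that its generic fibers complete to Jacobians of genus two; see also [17]. Jin and Yun [10] recently constructed proper completions of the untwisted lattices.

In the converse direction, Adler and van Moerbeke [2] showed that Kowalevski's criterion selects the affine diagrams among systems of $\ell+1$ real exponents in general position in $\mathbb R^\ell$. Kozlov and Treshchev [13, 14] allowed any number of Euclidean exponents. For indefinite metrics, non-integer Kowalevski exponents were found for certain classes in [6, 7], and [7] conjectures that no hyperbolic Toda theory is integrable. These results concern formal series or polynomial integrals, and they restrict the metric or the exponents.

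In this work we remove the restrictions and decide the global properties themselves. Split $\Delta$ into mutually orthogonal components. We prove the following.

* The $X_\alpha(t)$ are meromorphic on $\mathbb C$ for an open set of initial values if and only if each component is a single isotropic vector or a finite or affine Dynkin set, possibly with half roots (Theorem 3.11).
* The system is solvable in abelian functions if and only if each component is an affine Dynkin set whose imaginary root vanishes. Each component is then a.c.i., and every regular fiber completes to an abelian variety (Theorem 3.14).

The second list corresponds to Macdonald's reduced and non-reduced affine root systems [18]. The first shows that no symmetrizable Cartan matrix of indefinite type gives a lattice with the Painlevé property. Our contribution is these two classifications. We do not claim as new the integrability of the reduced periodic lattices, the integrals of the non-reduced ones [15, 24], or the meromorphy of solutions where isomonodromy applies [19], as for the third Painlevé equation (see also [8]).

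The proof has three steps. Firstly, the symplectic structure determines the generic pole of a meromorphic solution. Secondly, conservation of volume makes each $X_\alpha$ a polynomial in logarithmic derivatives with respect to time and initial values. Nevanlinna theory then excludes every system outside the list, without any study of lower balances. Thirdly, a rescaling argument in the spirit of Zalcman [26] treats the systems in the list.

Section 2 collects definitions and quoted results. Section 3 contains the classifications. Section 4 describes the divisor at infinity and the case $a_{2\ell}^{(2)}$.

## 2 Preliminaries

The *components* of $\Delta$ are the classes of the equivalence relation generated by $(\alpha,\beta)\ne0$. The equations for the $X_\alpha$ of different components decouple. A component is *trivial* if it is a single isotropic vector $\alpha$. In that case $X_\alpha(t)=c_\alpha e^{(\alpha,q+tp)}$, where $(q,p)$ is the initial value. For non-isotropic $\alpha$ we put $\alpha^\vee=2\alpha/(\alpha,\alpha)$.

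An indecomposable generalized Cartan matrix $A=(a_{ij})$ is of finite, affine or indefinite type according as there are positive integers $m_i$ for which the numbers $\sum_im_ia_{ij}$ are all positive, all zero or all negative [11, Theorem 4.3]. In the affine case we take the $m_i$ coprime.

**Definition 2.1.** A *finite* or *affine Dynkin set* is a set $\{\alpha_i\}_{i\in I}\cup\{\alpha_i/2\}_{i\in I'}$, with $I'\subset I$, such that $a_{ij}=(\alpha_i,\alpha_j^\vee)$ is an indecomposable Cartan matrix of that type whose rows indexed by $I'$ are even. In the affine case, its *imaginary root* is $\delta=\sum m_i\alpha_i$.

The vector $\delta$ is isotropic, but it need not vanish.

**Definition 2.2.** A solution is *abelian* if the $X_\alpha(t)$ are restrictions of meromorphic functions on an abelian variety to a line $t\mapsto a+tw$. A polynomial integrable system is *a.c.i.* if the generic fiber of its momentum map is an affine part of an abelian variety on which the commuting flows are linear [4].

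**Theorem 2.3** (Rothstein, Levi). *Let $f(t,z)$ be holomorphic near $\{0\}\times\mathbb C^n$. If $f(\cdot,z)$ extends meromorphically to $\mathbb C$ for all $z$ in a non-empty open set $B$, then $f$ extends meromorphically to $\mathbb C^{n+1}$.*

Indeed, Rothstein's theorem [23] gives the extension to $\mathbb C\times B$. The resulting Hartogs domain over $\mathbb C^n$ has envelope of holomorphy $\mathbb C^{n+1}$, because minus the logarithm of a Hartogs radius is plurisubharmonic. Meromorphic functions extend to the envelope of holomorphy [9].

Let $T=m+N$ be the Nevanlinna characteristic on $\mathbb C^n$, where $m$ is the proximity function and $N$ counts the polar divisor.

**Theorem 2.4** ([21, 25]). *Let $f$ be a non-constant meromorphic function on $\mathbb C^n$. Then $N(r,1/f)\le T(r,f)+O(1)$, and $f$ is rational if $\liminf T(r,f)/\log r<\infty$. For every partial derivative, $m(r,\partial^\nu f/f)=O(\log(rT(r,f)))$ outside a set of $r$ of finite measure.*

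**Theorem 2.5.** *Consider the Toda lattice $\dot x_i=x_iy_i$, $\dot y=Ax$.*

1. ([12]) *If $A$ is the Cartan matrix of a semisimple Lie algebra, then $x_i=-(\log\tau_i)''$, where each $\tau_i(t)$ is a matrix coefficient of a one-parameter group, hence an exponential polynomial.*
2. ([1, 5, 22]) *If $A$ is affine of size $\ell+1$, then the lattice on $\sum m_iy_i=0$ has $\ell$ polynomial integrals in involution, homogeneous when $x$ and $y$ have weights $2$ and $1$. Their restrictions to $x=0$ generate the invariants of the finite Weyl group $W$.*

The integrals in (2) are constant terms, in the loop parameter, of invariant polynomials of the Lax matrix.

## 3 Integrability of the lattices with exponential interaction

### 3.1 Liouville integrability

For a Dynkin set, put $k_i=2$ if $i\in I'$, and $k_i=1$, $b_i=0$ otherwise. Define variables $u_i,y_i$ and constants $b_i$ by
$$x_i=u_i^{k_i}=-\tfrac12(\alpha_i,\alpha_i)X_{\alpha_i},\qquad b_iu_i=-\tfrac14(\alpha_i,\alpha_i)X_{\alpha_i/2},\qquad y_i=(\alpha_i,p).$$
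The equations of motion become
$$\dot u_i=u_iy_i/k_i,\qquad \dot y_i=\sum_ja_{ij}w_j,\qquad \dot b_i=0,\qquad\text{where } w_j=x_j+b_ju_j.\tag{3.1}$$
This system is weight homogeneous when $u_i,y_i,b_i$ have weights $2/k_i,1,1$. Let $\mathcal Z$ be the vector space of all $z=(u,y,b)$.

Let $A$ be affine, with $I=\{0,\dots,\ell\}$. Then $\varepsilon=\sum m_iy_i=(\delta,p)$ is conserved, and we put $\mathcal H=\{\varepsilon=0\}\subset\mathcal Z$. On $\mathcal H$ we write $y_i=(\alpha_i,p)$ with $p\in\mathbb C^\ell$, using the standard realization of $A$, in which $\delta=0$. The Poisson structure is $\{u_i,y_j\}=(\alpha_i,\alpha_j)u_i/k_i$.

Let $\sum m_i'\alpha_i/k_i=0$ be the primitive positive relation, and put $F_0=\prod u_i^{m_i'}$. The functions $b_i$ and $F_0$ are Casimirs. Their level sets with $F_0\neq0$ are symplectic leaves of dimension $2\ell$.

**Lemma 3.1.** *On $\mathcal H$ there are weight homogeneous polynomial integrals $F_1,\dots,F_\ell$ whose restrictions to $u=0$ generate $\mathbb C[p]^W$.*

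*Proof.* By Theorem 2.5 we may assume $I'\ne\emptyset$. The affine matrices with an even row are $c_\ell^{(1)}$, $a_{2\ell}^{(2)}$ and $a_{2\ell-1}^{(2)}$, where $c_1^{(1)}=a_1^{(1)}$ and $a_3^{(2)}=d_3^{(2)}$. So $W$ is the hyperoctahedral group, and the potential is a special case of
$$V=V_-+\sum_{k=1}^{n-1}e^{q_{k+1}-q_k}+g_3e^{-q_n}+\tfrac12g_4e^{-2q_n}.$$
Here either $V_-=g_1e^{q_1}+\frac12g_2e^{2q_1}$ and $n=\ell$, or $V_-=g_1e^{q_1-q_0}+g_2e^{q_1+q_0}$ and $n=\ell-1$.

We use reflection matrices, as in [15, 24]. Put
$$L_k=\begin{pmatrix}\lambda-p_k&e^{q_k}\\-e^{-q_k}&0\end{pmatrix},\qquad M_k=\begin{pmatrix}\lambda/2&B_k\\C_k&-\lambda/2\end{pmatrix},$$
with $B_k=e^{q_k}$ and $C_{k+1}=-e^{-q_k}$ for $1\le k\le n$. At the ends put $B_{n+1}=g_3+g_4e^{-q_n}$ and $C_1=-e^{-q_1}\partial V_-/\partial q_1$. In the two cases put respectively
$$K_0=\begin{pmatrix}-g_1&\lambda\\-g_2\lambda&-g_1\end{pmatrix},\qquad K_0=\begin{pmatrix}\lambda C_1+p_0S&\lambda^2-p_0^2\\S^2&\lambda C_1-p_0S\end{pmatrix},$$
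where $S=g_1e^{-q_0}-g_2e^{q_0}$. Let $K_k=L_k(\lambda)K_{k-1}L_k(-\lambda)^{-1}$. Direct differentiation gives $\dot L_k=M_{k+1}L_k-L_kM_k$ and
$$\dot K_k=M_{k+1}(\lambda)K_k-K_kM_{k+1}(-\lambda),$$
first for $k=0$ and then for all $k$. Hence
$$\Gamma(\lambda)=\lambda(K_n)_{12}-g_4\lambda(K_n)_{21}+g_3\operatorname{tr}K_n$$
is conserved.

Record a matrix $K$ by $(\mathsf a,\mathsf b,\mathsf c,\mathsf d)=(e^{q_k}K_{11},K_{12},e^{2q_k}K_{21},e^{q_k}K_{22})$. The step from $K_{k-1}$ to $K_k$ reads
$$\begin{aligned}&\mathsf a'=(\lambda-p_k)\mathsf b+\mathsf d,\qquad \mathsf d'=(\lambda+p_k)\mathsf b+\mathsf a,\qquad \mathsf c'=-\mathsf b,\\&\mathsf b'=(p_k^2-\lambda^2)\mathsf b-(\lambda-p_k)\mathsf a-(\lambda+p_k)\mathsf d-\mathsf c.\end{aligned}\tag{3.2}$$
Changing $q_k$ to $q_{k+1}$ in the record multiplies $\mathsf a,\mathsf d$ by $e^{q_{k+1}-q_k}$ and $\mathsf c$ by its square. So $\Gamma$ is a weight homogeneous polynomial in $\lambda$, $p$ and the terms of $V$. When these terms vanish, it equals $\lambda(K_0)_{12}\prod_{k=1}^n(p_k^2-\lambda^2)$. Its coefficients give the $F_k$. ∎

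If $I'\neq\emptyset$, we replace each $F_k$ by its even part in $p$, which is an integral by time reversal.

**Proposition 3.2.** *Every polynomial integral on $\mathcal H$ is a polynomial in the components of $\mathbf F=(b,F_0,\dots,F_\ell)$. The map $\mathbf F$ is involutive and surjective, and its generic fiber is irreducible.*

*Proof.* Let $G=\sum g_\nu(p,b)u^\nu$ be a weight homogeneous integral. On the invariant subspace $\{u_j=0,\ j\ne i\}$, the projection of $p$ to $\alpha_i^\perp$ and the function $x_i+2b_iu_i-y_i^2/4$ are conserved. For fixed $b$, a generic level set is an irreducible conic on which $G$ is constant. It meets $u_i=0$ in two points exchanged by the reflection in $\alpha_i$. Thus $g_0$ is $W$-invariant, and after subtracting a polynomial in $\mathbf F$ we may assume $g_0=0$.

Let $\nu$ be componentwise minimal among the exponents with $g_\nu\ne0$. The coefficient of $u^\nu$ in $\dot G$ is $g_\nu\sum\nu_iy_i/k_i$, so $\nu$ is a positive multiple of $m'$. Hence $F_0$ divides $G$, and the first assertion follows by induction on the weight.

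For $I'=\emptyset$, involutivity is part of Theorem 2.5. Otherwise all integrals are even in $p$, so the odd integrals $\{F_j,F_k\}$ vanish. For fixed $u$ and $b$, the map $p\mapsto(F_1,\dots,F_\ell)$ is finite of degree $|W|$, which gives surjectivity.

Finally, let a rational function be algebraic over $\mathbb C(\mathbf F)$. After multiplication by a polynomial in $\mathbf F$ it is integral over $\mathbb C[\mathbf F]$, hence a conserved polynomial. So $\mathbb C(\mathbf F)$ is algebraically closed in $\mathbb C(\mathcal H)$, which gives irreducibility. ∎

### 3.2 Laurent solutions

In Sections 3.2 and 3.3, $\Delta$ is any set without trivial components, and we assume that the $X_\beta(t)$ are meromorphic on $\mathbb C$ for an open set of initial values.

Let $U$ be the span of $\Delta$, let $U^\circ$ be its radical, and put $\mathfrak a=U^*$. For $\beta\in U$ put $\bar\beta=(\beta,\cdot)\in\mathfrak a$. These vectors form a subspace $\bar U\cong U/U^\circ$, which carries a nondegenerate form, and $\bar\beta\ne0$ for $\beta\in\Delta$.

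Only the images of $q$ and $p$ in $\mathfrak a$ matter. The position $Q(t,z)\in\mathfrak a$ with initial value $z=(q,p)\in\mathfrak a^2$ satisfies
$$\ddot Q=-\sum_\beta X_\beta\bar\beta,\qquad X_\beta=c_\beta e^{\langle\beta,Q\rangle},\qquad Q\equiv q+tp \pmod{\bar U}.\tag{3.3}$$
By Theorem 2.3, the $X_\beta$ are meromorphic on $\mathbb C\times\mathfrak a^2$. The function $Q$ is multivalued, but the components of its partial derivatives of positive order are meromorphic. Let $\mathcal A$ be the algebra that they generate.

The Jacobian matrix $J$ of $z\mapsto(Q,\dot Q)$ has entries in $\mathcal A$. Its determinant is $1$, because the flow preserves volume. For $w\in\mathfrak a$, the vector field $\partial^w=J^{-1}(w,0)$ in the variable $z$ therefore has coefficients in $\mathcal A$. It satisfies $\partial^wQ=w$, so
$$(\partial^w)^k\ddot Q=-\sum_\beta\langle\beta,w\rangle^kX_\beta\bar\beta,\qquad k\ge0.\tag{3.4}$$

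**Lemma 3.3.** *Every $X_\beta$ belongs to $\mathcal A$.*

*Proof.* The left side of (3.4) has components in $\mathcal A$. Choose $w$ so that the numbers $\langle\beta,w\rangle$ are distinct, and invert a Vandermonde matrix. ∎

For $\zeta\in\bar U^2$, the derivative $\xi=\partial_\zeta Q$ takes values in $\bar U$ and solves $\ddot\xi=-\sum X_\beta(\bar\beta,\xi)\bar\beta$. Hence
$$\omega(\zeta,\zeta')=(\xi,\dot\xi')-(\dot\xi,\xi')$$
is constant in $t$, and $J$ restricts to a symplectic map of $\bar U^2$.

**Proposition 3.4.** *Let $D$ be an irreducible component of the zero or polar divisor of some $X_\beta$. There is a non-isotropic $\alpha\in\Delta$ such that $\operatorname{ord}_DX_\beta=-(\beta,\alpha^\vee)$ for all $\beta\in\Delta$. This integer is non-negative unless $\beta=\alpha$ or $\beta=\alpha/2$.*

*Proof.* Since $D$ does not meet $t=0$, it is not a union of lines $\mathbb C\times\{z\}$. Near a generic point it is thus a graph $t=\theta(z)$. Put $s=t-\theta(z)$. There is a vector $v\neq0$ such that $Q-v\log s$ is holomorphic, and $\operatorname{ord}_DX_\beta=\langle\beta,v\rangle$. By (3.3), $v\in\bar U$. The function $\eta=Q\bmod\mathbb Cv$ is holomorphic, and
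$$\partial_\zeta Q=-d\theta(\zeta)\,v/s+O(1).$$

*Step 1: $d\theta$ does not vanish identically on $\bar U^2$.* Suppose that it does. Then the restriction of $J$ to $\bar U^2$ is holomorphic across $D$, and so is its inverse. For $w\in\bar U$, the expressions (3.4) with $k\ge1$ are therefore holomorphic. Choose $w$ with all $\langle\beta,w\rangle\neq0$. Then $\ddot Q$ is a linear combination of these expressions, which contradicts $v\ne0$.

*Step 2: $(v,v)\ne0$, and $(\eta,\dot\eta)|_{s=0}$ is a submersion at generic $z$.* Let $d=\dim\bar U$ and $P=\bar U^2\cap\ker d\theta$. Choose $\zeta'\in\bar U^2$ with $\xi'=v/s+O(1)$. For $\zeta\in P$ we have $\xi=\xi_0+\xi_1s+\cdots$, and
$$\omega(\zeta,\zeta')=-(v,\xi_0)s^{-2}-2(v,\xi_1)s^{-1}+O(1).$$
So $\zeta\mapsto(\xi_0,\xi_1)$ maps $P$ to $v^\perp\times v^\perp$ and preserves $\omega$. The form $\omega$ has rank $2d-2$ on the hyperplane $P$, and the target has dimension $2d-2$. Hence the map is onto and $v^\perp$ is nondegenerate, that is, $(v,v)\ne0$.

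In particular, $P$ maps onto $(\bar U/\mathbb Cv)^2$. By Step 1 and (3.3), $\ker d\theta$ maps onto $(\mathfrak a/\bar U)^2$. It therefore maps onto $(\mathfrak a/\mathbb Cv)^2$.

*Step 3: the polar terms.* Choose $\alpha_*\in U$ with $\bar\alpha_*=-2v/(v,v)$. Write each $\beta\in\Delta$ as $\frac k2\alpha_*+\beta_0$ with $\beta_0\perp\alpha_*$. Then $k=k(\beta)=(\beta,\alpha_*^\vee)=-\operatorname{ord}_DX_\beta$. Put
$$\phi=\tfrac12\langle\alpha_*,Q\rangle=-\log s+O(1),\qquad V_k(\eta)=\sum_{k(\beta)=k}c_\beta e^{\langle\beta_0,\eta\rangle}.$$
The exponents in each $V_k$ are distinct. By Step 2, a non-trivial combination of distinct exponentials of $\eta$ cannot vanish identically on $D$. Now
$$s^{-2}+O(1)=\ddot\phi=-\tfrac14(\alpha_*,\alpha_*)\sum_kk\,e^{k\phi}V_k(\eta),\tag{3.5}$$
so the largest $k$ that occurs is $2$.

For $\lambda\in U$ orthogonal to $\alpha_*$, the function $\langle\lambda,\ddot Q\rangle=-\sum(\lambda,\beta_0)X_\beta$ is holomorphic. Its coefficient of $s^{-2}$ shows that $\beta_0\in U^\circ$ when $k(\beta)=2$. Its coefficient of $s^{-1}$ then shows the same when $k(\beta)=1$. Thus $V_1$ and $V_2$ depend only on $Q\bmod\bar U$, which is linear in $t$.

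Put $\psi=\phi+\frac12\log\bigl(-\frac12(\alpha_*,\alpha_*)V_2\bigr)$. Equation (3.5) becomes
$$\ddot\psi=e^{2\psi}+fe^\psi+g+O(s),$$
where $f$ is a non-zero constant times $V_1/\sqrt{V_2}$ and $g=\frac12(\log V_2)''$. For the appropriate square root, $\psi=-\log s+a_1s+a_2s^2+\cdots$. The terms of orders $s^{-1}$ and $s^0$ give $2a_1+f=0$ and $2a_1^2+a_1f+\dot f+g=0$ at $s=0$. Hence, on $D$,
$$df(\dot\eta)+\tfrac12\,d^2(\log V_2)(\dot\eta,\dot\eta)=0.$$
By Step 2, the linear and quadratic parts in $\dot\eta$ vanish separately. So $V_2$ is a single exponential, and $V_1$ is a constant multiple of its square root. That is, exactly one $\alpha\in\Delta$ has $k=2$, and only $\alpha/2$ can have $k=1$. Since $\alpha-\alpha_*\in U^\circ$, the proposition follows. ∎

### 3.3 Painlevé divisors

Let $\{\alpha_i\}_{i\in I}$ be the vectors $\alpha$ that occur in Proposition 3.4. The *Painlevé divisor* $\mathcal D_i$ is the union of the components $D$ that give $\alpha_i$.

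**Proposition 3.5.** *If $\Delta$ has a single component, it is a finite or affine Dynkin set.*

*Proof.* We cannot have $\alpha_j=\alpha_i/2$, since $X_{\alpha_i}$ would then have order $-4$ along $\mathcal D_j$. By Proposition 3.4, $a_{ij}=(\alpha_i,\alpha_j^\vee)$ is therefore a generalized Cartan matrix. Its row $i$ is even if $\alpha_i/2\in\Delta$, because orders are integers.

Let $T(r)=\sum_\beta T(r,X_\beta)$, computed on $\mathbb C\times\mathfrak a^2$. Write $S(r)$ for any quantity that is $O(\log(rT(r)))$ outside a set of finite measure. Every element of $\mathcal A$ is a polynomial in the quotients $\partial^\nu X_\beta/X_\beta$. Lemma 3.3 and Theorem 2.4 give
$$m(r,X_\beta)=S(r)\qquad\text{for all }\beta\in\Delta.\tag{3.6}$$
Call $\beta$ *small* if $T(r,X_\beta)=S(r)$. By (3.6), we have two sources of small exponents.

* An exponent other than the $\alpha_i$ and $\alpha_i/2$ is small, because its $X_\beta$ is entire.
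* If the counting function of $\mathcal D_i$ is $S(r)$, then $\alpha_i$ is small, and so is $\alpha_i/2$ if present.

If $\beta$ is small and $(\beta,\alpha_i)\ne0$, then $X_\beta$ has a zero or a pole along all of $\mathcal D_i$, so the second case applies. Since $\Delta$ is connected, one small exponent makes all exponents small. Then $T(r)=S(r)$, and the $X_\beta$ are rational. This is impossible, because $X_\beta=c_\beta e^{\langle\beta,q\rangle}$ at $t=0$.

So no exponent is small. Hence $\Delta$ consists of the $\alpha_i$ and some of their halves, and $A$ is indecomposable.

Suppose that $A$ is indefinite. Choose positive integers $m_i$ with $\sum_im_ia_{ij}<0$ for all $j$. The function $G=\prod X_{\alpha_i}^{m_i}$ is entire and vanishes on every $\mathcal D_j$. By (3.6),
$$N(r,1/G)\le m(r,G)+O(1)=S(r).$$
Then all the $\alpha_j$ are small, a contradiction. ∎

### 3.4 Meromorphic solutions

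We return to (3.1) with $A$ affine, and write $z(t)$ for the solution starting at $z\in\mathcal Z$. Define $\tau_j(t,z)$ by $(\log\tau_j)''=-w_j$, $\tau_j(0)=1$ and $\dot\tau_j(0)=0$. Then
$$u_i(t)=u_ie^{ty_i/k_i}\prod_j\tau_j^{-a_{ij}/k_i},\qquad y_i(t)=y_i-\sum_ja_{ij}\dot\tau_j/\tau_j,\tag{3.7}$$
and the exponents $a_{ij}/k_i$ are integers. Let $\rho(z)$ be the least of the radii of convergence of the $\tau_j$. We shall prove that $\rho\equiv\infty$.

Weighted scaling of $z$ by $\lambda$ divides $\rho$ by $|\lambda|$. If $|t|<\rho(z)$ and $t$ is not a pole, the tau functions of $z(t)$ are translates of those of $z$, up to exponential factors. So the latter continue to the disc of center $t$ and radius $\rho(z(t))$.

Call $z$ *stable* if, for every $R$, we have $\rho\ge R$ on a neighborhood of $z$. Call a pole $t_0$ *principal* if one $w_i$ equals $(t-t_0)^{-2}+O(1)$ and the others are holomorphic at $t_0$.

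**Lemma 3.6.** *Let $z^0(t)$ be meromorphic on $\mathbb C$. Then $z^0$ is stable if either* (i) *all its poles are principal, or* (ii) *it is a limit of stable points.*

*Proof.* (i) Near a principal pole of $w_i$, use the coordinates $b$ and
$$\sigma=-2/y_i,\quad h=x_i+2b_iu_i-y_i^2/4,\quad \tilde u_j=u_j\sigma^{a_{ji}/k_j},\quad \tilde y_j=y_j-\tfrac12a_{ji}y_i\quad(j\ne i).$$
If $i\in I'$, we fix the appropriate branch of $\sigma u_i=-\sigma b_i\pm\sqrt{1+\sigma^2(h+b_i^2)}$. The $w_j$ with $j\ne i$ are polynomials in these coordinates, and $\Phi=\sum_{j\ne i}a_{ij}w_j$ is divisible by $\sigma$. The system reads
$$\dot\sigma=1+\sigma^2\bigl(h-b_iu_i+\tfrac12\Phi\bigr),\qquad \dot h=\Phi/\sigma,$$
$$\dot{\tilde u}_j=\frac{\tilde u_j}{k_j}\Bigl(\tilde y_j+a_{ji}\frac{\dot\sigma-1}{\sigma}\Bigr),\qquad \dot{\tilde y}_j=\sum_{k\ne i}\bigl(a_{jk}-\tfrac12a_{ji}a_{ik}\bigr)w_k.$$
This vector field is holomorphic along $\sigma=0$, where $\dot\sigma=1$.

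At a principal pole, $\sigma$ has a simple zero, and $\tilde u_j,\tilde y_j$ are holomorphic by (3.7). Then $h$ is holomorphic by its equation. Conversely, every crossing of $\sigma=0$ is a principal pole. By continuous dependence on initial values in these charts, the solutions close to $z^0$ have only principal poles as singularities in a given disc. Their tau functions are holomorphic there.

(ii) Choose a large $R$ such that $z^0(t)$ has no pole on $|t|=R$. Take a path without poles that goes from $0$ to this circle inside the disc, and then once around it. For $z$ in a ball $B$ about $z^0$, the $\tau_j$ continue along the path. The function
$$\frac1{2\pi \mathrm i}\int_{|s|=R}\frac{\tau_j(s,z)}{s-t}\,ds$$
is holomorphic for $|t|<R$ and $z\in B$. For small $t$ it equals $\tau_j(t,z)$ whenever $\rho(z)>R$, and this holds on a non-empty open subset of $B$. By the identity theorem, the equality holds on all of $B$. So $\rho\ge R$ on $B$. ∎

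Put $\mathcal Z_0=\mathcal H\cap\{b=0\}$.

**Lemma 3.7.** *Let $\mathcal Y$ be $\mathcal Z_0$ or $\mathcal Z_0\cap\{u_j=0\}$. If $\rho=\infty$ on $\mathcal Y$, then every point of $\mathcal Y$ is stable.*

*Proof.* A generic point of $\mathcal Y$ is an initial value of a Hamiltonian (1.1) whose exponents are the $\alpha_i$ with $u_i\ne0$. By Proposition 3.4, the polar divisors of two different $x_i$ meet in codimension at least two. So for almost all its initial values, no two $x_i$ have a pole at the same time. At a pole $t_0$ of $x_i$ alone, the equation $(\log x_i)''=2x_i+O(1)$ forces $x_i=(t-t_0)^{-2}+O(1)$. By Lemma 3.6(i), stable points are dense in $\mathcal Y$. Now apply Lemma 3.6(ii). ∎

Extend the $F_k$ to weight homogeneous polynomials on $\mathcal Z$, of weights $d_k$, and put
$$\|z\|=\max_i\bigl(|x_i|^{1/2},|y_i|,|b_i|\bigr),\quad \kappa=\max_i\bigl(|b_i|,|\varepsilon|\bigr),\quad \mu=\max_{0\le k\le\ell}\bigl(\kappa,|F_k|^{1/d_k}\bigr).$$
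These functions have weight one. The function $\kappa$ is conserved on $\mathcal Z$, and $\mu$ is conserved on $\mathcal H$.

**Lemma 3.8.** *There are constants $C,R>0$ with the following property. If $\|z\|\le1$ and $\mu(z)\le1/C$, then $\rho(z)\ge3R$. If moreover $\|z\|=1$, then $\|z(t)\|\le\frac12$ for some $|t|\le R$.*

*Proof.* If $\mu(z)=0$, then $z\in\mathcal Z_0$ and some $u_j$ vanishes. On $\mathcal Z_0\cap\{u_j=0\}$, the tau functions are exponential polynomials by Theorem 2.5(1). So $z$ is stable by Lemma 3.7.

Along a generic ray, one exponential dominates in each $\tau_i$. Hence $z(t)$ tends to a point with $u=0$. All the $F_k$ vanish at that point, so it is the origin. Thus $\|z(t)\|<\frac12$ for some $t$, and the same $t$ works near $z$. Compactness of $\{\mu=0,\ \|z\|\le1\}$ gives first $R$ and then $C$. ∎

**Proposition 3.9.** *On $\mathcal H$ we have $\rho=\infty$. If $z\in\mathcal H$, $N>0$ and $N\ge C\mu(z)$, then $\|z(t)\|\le N$ for some $|t|\le2R/N$.*

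*Proof.* As long as $\|z\|>N$, Lemma 3.8 and scaling give a step of length at most $R/\|z\|<\rho(z)$ that at least halves the norm. After finitely many steps, of total length at most $2R/N$, we reach a point $z'$ with $\|z'\|\le N$. There $\rho(z')\ge3R/N$, so $\rho(z)\ge R/N$.

This lower bound holds at every finite point of the solution. The tau functions therefore have no singular point on a circle $|t|=\rho(z)$, which forces $\rho(z)=\infty$. ∎

**Proposition 3.10.** *On $\mathcal Z$ we have $\rho=\infty$.*

*Proof.* By Proposition 3.9 and Lemma 3.7, all points of $\mathcal Z_0$ are stable. Put $\mathcal K_N=\{\|z\|\le N,\ \mu(z)\le N/(2C)\}$.

Let $z^0\in\mathcal K_1\cap\mathcal Z_0$ and $|t_1|=6R$. Apply Proposition 3.9 with $N=\frac12$, starting from a time close to $t_1$ that is not a pole. We obtain $t$ with $|t-t_1|<5R$ and $\|z^0(t)\|\le\frac12$. For this $t$ and all $z$ near $z^0$,
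$$\rho(z)\ge12R,\qquad\|z(t)\|\le1,\qquad F_k(z(t))-F_k(z)=O(\kappa(z)).$$
The last estimate holds because the difference is holomorphic in $z$ and vanishes on $\mathcal Z_0$.

By compactness, there are constants $\kappa_0,C'>0$ with the following property. If $z\in\mathcal K_1$, $\kappa(z)\le\kappa_0$ and $|t_1|=6R$, then $\rho(z)\ge12R$, and $z(t)\in\mathcal K_{1+C'\kappa(z)}$ for some $t$ with $|t-t_1|<5R$.

If $\rho(z)$ is finite, choose $t_1$ in the direction of a singular point $t_*$ with $|t_*|=\rho(z)$. Then $\rho(z(t))\le|t_*-t|\le\rho(z)-R$. After scaling, if $z\in\mathcal K_N$, $\kappa(z)\le\kappa_0N$ and $\rho(z)<\infty$, the solution contains a point
$$z'\in\mathcal K_{N+C'\kappa}\qquad\text{with}\qquad\rho(z')\le\rho(z)-R/N.$$
Every $z$ satisfies the first two hypotheses for large $N$, and the step can be repeated because $\kappa$ is conserved. The series $\sum_kR/(N+kC'\kappa)$ diverges, so $\rho(z)$ cannot be finite. ∎

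We can now state the first classification.

**Theorem 3.11.** *For a Hamiltonian (1.1), the following are equivalent.*

1. *The $X_\alpha(t)$ are meromorphic on $\mathbb C$ for a non-empty open set of initial values.*
2. *They are meromorphic on $\mathbb C$ for all initial values.*
3. *Every non-trivial component of $\Delta$ is a finite or affine Dynkin set.*

*Proof.* Clearly (2) implies (1), and (1) implies (3) by Proposition 3.5. For an affine component, (2) follows from Proposition 3.10 and (3.7). A finite component is the case $u_0=0$ of its untwisted affine extension. This extension preserves the even row, which occurs only for $a_1$ and for the long root of $c_\ell$. ∎

### 3.5 Abelian varieties

Let $A$ be affine and let $\mathbb F_c=\mathbf F^{-1}(c)\subset\mathcal H$. A fiber on which $F_0=0$ contains a point with $u=0$, where $dF_0=0$. So $F_0\neq0$ on every regular fiber.

**Proposition 3.12.** *For every regular value $c$ of $\mathbf F$, the fiber $\mathbb F_c$ is the complement of an ample divisor in an abelian variety $\mathbb T_c$ of dimension $\ell$. The Hamiltonian vector fields of the $F_k$ are linear on it.*

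*Proof.* Let $\widehat{\mathcal H}$ be the set of all meromorphic solutions $\gamma$ of (3.1) on $\mathbb C$ with $\varepsilon=0$. For each $t$, evaluation at $t$ maps the solutions that are finite at $t$ bijectively onto $\mathcal H$. The transition maps are given by the flow, so they are holomorphic. Countably many of these charts cover $\widehat{\mathcal H}$, and any two solutions lie in a common chart. So $\widehat{\mathcal H}$ is a complex manifold, on which $\mathbb C$ acts by time translation.

We identify $\mathcal H$ with the chart at $t=0$. By Hartogs' lemma, the $\tau_j$ are entire in $(t,z)$. In the chart at time $t$, the complement of $\mathcal H$ is the hypersurface $\prod\tau_j(-t,z)=0$, and the coordinates of $\mathcal H$ are meromorphic by (3.7). The map $\mathbf F$ and the Hamiltonian vector fields are invariant under the flow, so they extend to $\widehat{\mathcal H}$.

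The extension of $\mathbf F$ is proper. Indeed, by Proposition 3.9, a solution with $C\mu\le N$ is a translate of a point of $\{\|z\|\le N\}$ by a time of modulus at most $1+2R/N$.

Let $\mathbb T_c$ be the extended fiber over $c$. Each of its points is an arbitrarily small time translate of a point of $\mathbb F_c$. So $\mathbb T_c$ is a compact manifold with $\ell$ commuting, everywhere independent holomorphic vector fields. It is connected for generic $c$ by Proposition 3.2, and hence for all regular $c$ by Ehresmann's theorem. It is therefore a complex torus on which these fields are linear.

The meromorphic functions $u_i,y_i$ embed the open subset $\mathbb F_c$. So $\mathbb T_c$ has algebraic dimension $\ell$ and is an abelian variety, and the embedding is algebraic. An effective divisor on an abelian variety with affine complement is ample. ∎

**Lemma 3.13.** *Let $f$ be meromorphic on an abelian variety. If $t\mapsto f(a+tw)$ is entire, then it is constant.*

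*Proof.* Replace the variety by the Zariski closure of the line. Then no parallel line lies in the polar set. So every point is the center of a circle, in its own line, that avoids the polar set. The same radius works for nearby points. By compactness, the circles can be chosen so that $f$ is uniformly bounded on them. The maximum principle and Liouville's theorem finish the proof. ∎

This leads to the second classification.

**Theorem 3.14.** *For a Hamiltonian (1.1), the following are equivalent.*

1. *The solutions are abelian for a non-empty open set of initial values.*
2. *Every component of $\Delta$ is an affine Dynkin set with $\delta=0$.*

*In this case each component defines a weight homogeneous a.c.i. system $(\mathcal H,\{\cdot,\cdot\},\mathbf F)$, and all its regular fibers are affine parts of abelian varieties. In particular, (2) is necessary and sufficient for algebraic complete integrability.*

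*Proof.* Assume (2). Regular fibers fill a dense open subset of each leaf with $F_0\neq0$. So Propositions 3.2 and 3.12 give (1) and the assertions about $\mathcal H$.

Assume (1). Then Theorem 3.11 applies. If (2) fails, there is a non-zero $\gamma\in\mathbb Z\Delta$ for which $e^{(\gamma,q(t))}$ is always entire:

* for a trivial component $\{\alpha\}$, take $\gamma=\alpha$;
* for an affine component with $\delta\ne0$, take $\gamma=\delta$;
* for a finite component, take $\gamma=-\sum m_i\alpha_i$ with all $\sum_im_ia_{ij}>0$, and use (3.7).

By Lemma 3.13, $(\gamma,p)=0$ on an open set of initial values, which is absurd. ∎

## 4 Geometry of the fibers: the $a_{2\ell}^{(2)}$ Toda lattice

Let $\Delta$ be an affine Dynkin set with $\delta=0$, and let $c$ be a regular value. The equation $\tau_j=0$ defines an effective divisor $D_j$ on $\mathbb T_c$. Let $\sum n_j\alpha_j^\vee=0$ be the primitive positive relation. Let $\Lambda^*$ be the lattice dual to $\mathbb Z\Delta$, and put $Q^\vee=\sum\mathbb Z\alpha_j^\vee$.

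For the reduced lattices, the intersections of the $D_j$ were studied in [3]. The toric map used below appears in [10] in the untwisted case.

**Proposition 4.1.** *There is a polarization $\Theta$ of $\mathbb T_c$ such that $D_j$ is numerically equivalent to $n_j\Theta$, and*
$$\Theta^\ell=\frac{|W|}{[\Lambda^*:Q^\vee]\,n_0\cdots n_\ell}.$$

*Proof.* By (3.7), the divisors $\sum_ja_{ij}D_j$ are principal. The Néron–Severi group is torsion free and $\sum D_j$ is ample, so the first assertion follows.

The $D_j$ have no common point, because $F_0$ is constant and so the $u_j$ cannot all have a pole at once. By (3.7), the map $u$ therefore extends to a morphism from $\mathbb T_c$ to the complete toric variety with lattice $\Lambda^*$ and rays spanned by the $-\alpha_j^\vee$. This morphism has degree $|W|$, as in the proof of Proposition 3.2.

The divisor $D_j$ is the pull-back of the toric $\mathbb Q$-divisor whose local equations have order $1$ at $-\alpha_j^\vee$ and order $0$ on the other rays. Hence
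$$D_1\cdots D_\ell=|W|\big/\bigl[\Lambda^*:\textstyle\sum_{j\ge1}\mathbb Z\alpha_j^\vee\bigr].$$
The index equals $n_0[\Lambda^*:Q^\vee]$. ∎

Now take the type $a_{2\ell}^{(2)}$, with or without its half root:
$$V=g_1e^{q_1}+\tfrac12g_2e^{2q_1}+\sum_{k=1}^{\ell-1}e^{q_{k+1}-q_k}+g_3e^{-q_\ell},\qquad g_2g_3\ne0.$$
Here $n=(2,\dots,2,1)$, $\Lambda^*=Q^\vee$ and $|W|=2^\ell\ell!$. So $\Theta$ is principal, and $\sum D_j$ has $(2\ell+1)^\ell$ independent sections.

Put $s=\lambda^2$. By (3.2), the matrix $K_\ell$ of Lemma 3.1 has the form
$$K_\ell=\begin{pmatrix}\mathsf e+\lambda\mathsf v&\lambda\mathsf u\\\lambda\mathsf w&\mathsf e-\lambda\mathsf v\end{pmatrix},$$
where $\mathsf e,\mathsf u,\mathsf v,\mathsf w$ are polynomials in $s$, $\pm\mathsf u$ is monic of degree $\ell$, and $\deg\mathsf v<\ell$. Since $K_\ell=-g_1\mathrm{Id}$ at $\lambda=0$, we have
$$\Gamma=s\mathsf u+2g_3\mathsf e=sP(s)-2g_1g_3,$$
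where the polynomial $P$ has degree $\ell$ and is constant on $\mathbb F_c$.

**Proposition 4.2.** *If $f(s)=sP(s)^2-4g_1g_3P(s)-4g_2g_3^2$ has simple roots, then $\mathbb T_c$ is isomorphic to the Jacobian of the genus $\ell$ curve $w^2=f(s)$.*

*Proof.* Eliminating $\mathsf e$ from $\det K_\ell=g_1^2+g_2s$ gives
$$f=(2g_3\mathsf v)^2+\mathsf u\,(2\Gamma-s\mathsf u+4g_3^2\mathsf w).$$
So $(\pm\mathsf u,2g_3\mathsf v)$ are the Mumford coordinates of a point of the Jacobian [20]. On $\mathbb F_c$ they determine $\mathsf e$ and $\mathsf w$, and hence $K_\ell$. By (3.2),
$$(K_\ell)_{11}=(-1)^{\ell-1}e^{-q_\ell}\bigl(\lambda^{2\ell}-p_\ell\lambda^{2\ell-1}+\cdots\bigr).$$
Thus $K_\ell$ determines $e^{q_\ell}$, $p_\ell$ and $K_{\ell-1}$, and by induction the point of $\mathbb F_c$. The morphism to the Jacobian is injective, hence birational. Birational abelian varieties are isomorphic. ∎

**Remark 4.3.** For $\ell=2$ and $g_1=0$, we recover the algebraic integrability, the genus two Jacobian and the number $25$ of embedding functions found in [16]. We do not rederive the plane equations and singularities of the three curves given there. With $x_0=u^2$, the lattice of [16] is the case $b=0$, $y_0+2y_1+2y_2=0$ of
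$$\begin{aligned}\dot u&=\tfrac12uy_0,&\dot y_0&=2(u^2+bu)-2x_1,\\ \dot x_1&=x_1y_1,&\dot y_1&=-(u^2+bu)+2x_1-2x_2,\\ \dot x_2&=x_2y_2,&\dot y_2&=-x_1+2x_2.\end{aligned}$$
For every $b$, this system is a.c.i. on that hyperplane, and all its solutions in $\mathbb C^6$ are meromorphic.

## References

1. Adler M., van Moerbeke P., Completely integrable systems, Euclidean Lie algebras, and curves; Linearization of Hamiltonian systems, Jacobi varieties and representation theory, *Adv. Math.* **38** (1980), 267–317 and 318–379.
2. Adler M., van Moerbeke P., Kowalewski's asymptotic method, Kac–Moody Lie algebras and regularization, *Comm. Math. Phys.* **83** (1982), 83–106.
3. Adler M., van Moerbeke P., The Toda lattice, Dynkin diagrams, singularities and Abelian varieties, *Invent. Math.* **103** (1991), 223–278.
4. Adler M., van Moerbeke P., Vanhaecke P., *Algebraic integrability, Painlevé geometry and Lie algebras*, Springer, 2004.
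5. Bogoyavlensky O.I., On perturbations of the periodic Toda lattice, *Comm. Math. Phys.* **51** (1976), 201–209.
6. Emel'yanov K.V., Tsygvintsev A.V., Kovalevskaya exponents of systems with exponential interaction, *Sb. Math.* **191** (2000), 1459–1469.
7. Gebert R.W., Inami T., Mizoguchi S., The Painlevé property, W algebras and Toda field theories associated with hyperbolic Kac–Moody algebras, arXiv:hep-th/9503176.
8. Hinkkanen A., Laine I., Solutions of a modified third Painlevé equation are meromorphic, *J. Anal. Math.* **85** (2001), 323–337.
9. Jarnicki M., Pflug P., *Extension of holomorphic functions*, de Gruyter, 2000.
10. Jin X., Yun Z., Mirror symmetry of the affine Toda systems, arXiv:2605.21159.
11. Kac V.G., *Infinite dimensional Lie algebras*, 3rd ed., Cambridge University Press, 1990.
12. Kostant B., The solution to a generalized Toda lattice and representation theory, *Adv. Math.* **34** (1979), 195–338.
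13. Kozlov V.V., Treshchev D.V., Polynomial integrals of Hamiltonian systems with exponential interaction, *Math. USSR-Izv.* **34** (1990), 555–574.
14. Kozlov V.V., Treshchev D.V., Kovalevskaya numbers of generalized Toda chains, *Math. Notes* **46** (1989).
15. Kuznetsov V.B., Jørgensen M.F., Christiansen P.L., New boundary conditions for integrable lattices, arXiv:hep-th/9503168.
16. Lietap Ndi B.L., Dehainsala D., Dongho J., Algebraic complete integrability of the $a_4^{(2)}$ Toda lattice, *SIGMA* **20** (2024), 087, arXiv:2404.13688.
17. Lietap Ndi B.L., Dehainsala D., Dongho J., Linearization, separability and Lax pairs representation of $a_4^{(2)}$ Toda lattice, arXiv:2501.02164.
18. Macdonald I.G., Affine root systems and Dedekind's $\eta$-function, *Invent. Math.* **15** (1972), 91–143.
19. Miwa T., Painlevé property of monodromy preserving deformation equations and the analyticity of $\tau$ functions, *Publ. Res. Inst. Math. Sci.* **17** (1981), 703–721.
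20. Mumford D., *Tata lectures on theta II*, Birkhäuser, 1984.
21. Noguchi J., Winkelmann J., *Nevanlinna theory in several complex variables and Diophantine approximation*, Springer, 2014.
22. Reyman A.G., Semenov-Tian-Shansky M.A., Group-theoretical methods in the theory of finite-dimensional integrable systems, in *Dynamical Systems VII*, Springer, 1994.
23. Rothstein W., Ein neuer Beweis des Hartogsschen Hauptsatzes und seine Ausdehnung auf meromorphe Funktionen, *Math. Z.* **53** (1950), 84–95.
24. Sklyanin E.K., Boundary conditions for integrable quantum systems, *J. Phys. A* **21** (1988), 2375–2389.
25. Vitter A., The lemma of the logarithmic derivative in several complex variables, *Duke Math. J.* **44** (1977), 89–104.
26. Zalcman L., A heuristic principle in complex function theory, *Amer. Math. Monthly* **82** (1975), 813–817.
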